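# Dynamic brittle damage from a single Weierstrass inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, Larsen and Sarrocco showed that a time-discrete variational scheme for brittle damage with inertia converges to a solution of a homogenized wave equation, with an energy inequality and a strain threshold. We give a short proof of their full theorem. One explicit competitor yields an inequality of Weierstrass type, and two substitutions in it give the a priori bounds, the energy inequality and the threshold. The proof also gives a rate in the threshold condition and continuity of the damage at the initial time, which they left open.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $0<\alpha<\beta$ and $k,T>0$. All sets below are measurable subsets of $\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. The space $V=H^1_0(\Omega)$ has norm $\|\nabla\cdot\|$, and $\langle\cdot,\cdot\rangle$ is its pairing with $V'=H^{-1}(\Omega)$. For a set $D$ and a field $p\in L^2(\Omega;\mathbb R^N)$, put

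$$
\sigma_D=\alpha\chi_D+\beta(1-\chi_D),\qquad
W(p,D)=\int_\Omega\Big(\tfrac12\sigma_D|p|^2+k\chi_D\Big)dx,\qquad
\lambda=\sqrt{\frac{2\alpha k}{\beta(\beta-\alpha)}} .
$$

The data are $f\in W^{1,1}(0,T;L^2)$, $u_0\in V$, $v_0\in L^2$, and a set $D_0$ with

$$
D_0\supseteq\{|\nabla u_0|\ge\lambda\}. \tag{1}
$$

**The scheme.** The time step $\tau$ runs through a sequence tending to $0$. For $0\le i\le\lceil T/\tau\rceil$ let $t_i=i\tau$ and $f_i=f(\min\{t_i,T\})$. Given $(u_{i-1},v_{i-1},D_{i-1})$, define

$$
F_i(z,D)=W(\nabla z,D)+J_i(z),\qquad
J_i(z)=\frac12\Big\|\frac{z-u_{i-1}}\tau-v_{i-1}\Big\|^2-(f_i,z).
$$

Choose $D_i\supseteq D_{i-1}$ so that the minimizer $u_i$ of $F_i(\cdot,D_i)$ on $V$ satisfies

$$
F_i(u_i,D_i)\le F_i(z,D)+\varepsilon_i\qquad\text{for all } z\in V,\ D\supseteq D_{i-1}, \tag{2}
$$

and set $v_i=(u_i-u_{i-1})/\tau$. This is the scheme of [9], where $\varepsilon_1=\tau^2/2$ and $\varepsilon_i=2^{1-i}\tau^2$ for $i\ge2$. We use only that $\varepsilon_i\ge 0$ and $\sum_i\varepsilon_i\le2\tau^2$.

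Let $u_\tau,v_\tau$ be the piecewise affine interpolants of $u_i,v_i$. Let $\bar u_\tau,\bar v_\tau,\bar f_\tau,D_\tau$ equal $u_i,v_i,f_i,D_i$ on $(t_{i-1},t_i]$ and take the initial values at $t=0$. Put $\sigma_\tau(t)=\sigma_{D_\tau(t)}$. Then $\dot u_\tau=\bar v_\tau$, and the Euler–Lagrange equation for $u_i$ reads

$$
\bar f_\tau-\dot v_\tau=-\operatorname{div}(\sigma_\tau\nabla\bar u_\tau)=:g_\tau\qquad\text{in }V'. \tag{3}
$$

**G-convergence.** Let $\mathcal M$ be the set of measurable symmetric matrix fields $A$ on $\Omega$ with $\alpha I\le A\le\beta I$. We identify $\sigma_D$ with $\sigma_DI$. Let $K_A:V'\to V$ be the inverse of $-\operatorname{div}(A\nabla\,\cdot)$. A sequence $A_n$ *G-converges* to $A$ if, for every $\ell\in V'$, we have $K_{A_n}\ell\rightharpoonup K_A\ell$ in $V$ and $A_n\nabla K_{A_n}\ell\rightharpoonup A\nabla K_A\ell$ in $L^2$.

**Theorem 1** (Garroni–Larsen–Sarrocco [9, Theorem 3.1]). *There are a subsequence, a function $u\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;V)$, a nondecreasing family $\theta(t)\in L^\infty(\Omega;[0,1])$ and a nonincreasing family $A(t)\in\mathcal M$ with the following properties.*

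**(a) Convergence.** *For every $t\in[0,T]$,*
$$
u_\tau(t)\rightharpoonup u(t)\ \text{ in }V,\qquad
\chi_{D_\tau(t)}\overset{*}{\rightharpoonup}\theta(t)\ \text{ in }L^\infty,\qquad
\sigma_\tau(t)\overset{G}{\longrightarrow}A(t).
$$

**(b) Initial conditions.** *As $t\downarrow0$, $u(t)\to u_0$ and $\dot u(t)\to v_0$ strongly in $L^2$. Moreover $A(0^+)\le\sigma_{D_0}$.*

**(c) Wave equation.** *For every $\phi\in L^2(0,T;V)\cap W^{1,1}_0(0,T;L^2)$,*
$$
-\int_0^T(\dot u,\dot\phi)\,dt+\int_0^T(A\nabla u,\nabla\phi)\,dt=\int_0^T(f,\phi)\,dt .
$$

**(d) Energy inequality.** *The total energy*
$$
E(t)=\tfrac12\|\dot u(t)\|^2+\tfrac12\big(A(t)\nabla u(t),\nabla u(t)\big)+k\int_\Omega\theta(t)\,dx-(f(t),u(t))
$$
*has a limit $E(0^+)$, and $E(t)\le E(0^+)-\int_0^t(\dot f,u)\,ds$ for every $t\in(0,T]$.*

**(e) Threshold.** *For every $t\in[0,T]$ and $\delta>0$,*
$$
\big|\{x\notin D_\tau(t):|\nabla u_\tau(t)|>\lambda+\delta\}\big|\to0 .
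$$

Here $\dot u$ denotes the representative that is weakly continuous in $L^2$, constructed in Step 3. We prove (a) and (e) for $\bar u_\tau$ as well.

## 2. Previous work and what is new

The model is due to Francfort and Marigo [7]. Its relaxed quasi-static evolution was constructed by Francfort and Garroni [6], and the threshold $\lambda$ was found by Garroni and Larsen [8]. The later papers [2, 3] treat singular limits of the quasi-static and static models. The only proof of Theorem 1 that I know is the original one, in Sections 4–6 of [9].

The contribution of this paper is a simpler proof. The two proofs compare as follows.

| Task | In [9] | Here |
|---|---|---|
| A priori bounds and discrete energy inequality | Two separate computations, the second with a series of interpolation identities | One substitution in Lemma 3 |
| Threshold | Blow-up at Lebesgue points, covering by oriented cubes, affine approximation, laminates and boundary-layer matching | A second substitution in Lemma 3 |
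| Limit equation | An auxiliary non-sharp threshold, then corrector estimates for the flux | One Cauchy–Schwarz inequality for the solution operators |

The same proof gives two further conclusions.

**Proposition 2.** *In Theorem 1:*

1. *There is a constant $C$, depending only on the data, such that for all small $\tau$ and all $t\in[0,T]$,*
$$
\int_{\Omega\setminus D_\tau(t)}\big(|\nabla u_\tau(t)|^2-\lambda^2\big)^+dx\le C\tau .
$$
2. *$E(0^+)=E(0)$, $\theta(0^+)=\chi_{D_0}$ and $A(0^+)=\sigma_{D_0}$.*

The last equality is posed as an open problem in [9], just before Theorem 3.1.

**Borrowed ideas.** Lemma 3 is a version, for almost minimizers, of the classical Weierstrass necessary condition. Its competitor is a laminate with curved layers, built by the standard device of composing with a fast periodic profile. Moving a fraction $r$ towards the previous state, with $\tau^2\ll r\ll\tau$, comes from [9], which follows [5]. The strain ratio $\beta/\alpha$ in Step 2 is that of the laminates in [8, 9]. The Helly argument in Step 3 is a form of the one in [6]. Freezing the coefficient on short time intervals, as in Step 4, is also done in [9], in the spirit of [4].

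**Results used.** Besides basic Sobolev space theory, we use the following textbook facts, due to Spagnolo, Murat and Tartar; see [1, Sections 1.2–1.3].

* **(G1)** Every sequence in $\mathcal M$ has a subsequence that G-converges to an element of $\mathcal M$.
* **(G2)** If $A_n\le B_n$ in $\mathcal M$ G-converge to $A$ and $B$ respectively, then $A\le B$.
* **(G3)** If $\chi_{D_n}\overset*\rightharpoonup\theta$ and $\sigma_{D_n}$ G-converges to $A$, then $A\ge\big(\frac\theta\alpha+\frac{1-\theta}\beta\big)^{-1}I$.

Theorem 1 needs only (G1) and (G2), which [9] also takes as known. We use no relaxation theorem and no homogenization theorem for evolution equations.

## 3. The Weierstrass inequality

Define the *excess*

$$
X(p,D;p',D')=W(p',D')-W(p,D)-(\sigma_Dp,\,p'-p).
$$

Suppose $D'\supseteq D$. Completing the square and using $\frac{\beta^2}2\big(\frac1\alpha-\frac1\beta\big)=k/\lambda^2$ gives

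$$
X(p,D;p',D')=\int_\Omega\frac{|\sigma_{D'}p'-\sigma_Dp|^2}{2\sigma_{D'}}\,dx
+k\int_{D'\setminus D}\Big(1-\frac{|p|^2}{\lambda^2}\Big)dx. \tag{4}
$$

**Lemma 3.** *Let $i\ge1$, $D'\supseteq D_{i-1}$ and $0<r\le1$. Let $\eta=\zeta\nabla w$ with $\zeta\in L^\infty(\Omega)$ and $w\in V$. Then*

$$
X(\nabla u_i,D_i;\nabla u_i+\eta,D')\ \ge\ -\frac{\beta r}2\|\eta\|^2-\frac{2\varepsilon_i}r .
$$

*Proof.* Both sides are continuous in $\eta\in L^2$, and $\zeta$ is an a.e. limit of uniformly bounded functions in $C_c^\infty(\Omega)$. So we may assume $\zeta\in C_c^\infty(\Omega)$. Write $p=\nabla u_i$.

Let $\psi$ be a continuous sawtooth of period $1+r$, with right derivative $\psi'=1$ on $[0,r)$ and $\psi'=-r$ on $[r,1+r)$. For $h>0$ and a phase $s\in[0,1+r]$, set

$$
z=u_i+h\,\zeta\,\psi(s+w/h),\qquad
S=\{x:\psi'(s+w(x)/h)=1\},\qquad
D=(D'\cap S)\cup(D_i\setminus S).
$$

Then $z\in V$ and $D\supseteq D_{i-1}$. The chain rule for piecewise smooth functions of Sobolev functions [10, Theorem 7.8] gives, almost everywhere,

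$$
\nabla z=p+\eta+O(h)\ \text{ on }S,\qquad \nabla z=p-r\eta+O(h)\ \text{ on }\Omega\setminus S .
$$

The corners of $\psi$ do not matter, because $\nabla w=0$ a.e. on each level set of $w$. Also $z=u_i+O(h)$. All these errors are uniform in $x$ and $s$, and $\tau$ is fixed. Hence $J_i(z)=J_i(u_i)+O(h)$, and (2) becomes

$$
W(p,D_i)\le\int_S\Big(\tfrac12\sigma_{D'}|p+\eta|^2+k\chi_{D'}\Big)
+\int_{\Omega\setminus S}\Big(\tfrac12\sigma_{D_i}|p-r\eta|^2+k\chi_{D_i}\Big)+\varepsilon_i+O(h).
$$

Each point $x$ lies in $S$ for a set of phases of length $r$, and outside $S$ for a set of phases of length $1$. Integrate in $s$, use Fubini's theorem, and let $h\to0$:

$$
(1+r)\,W(p,D_i)\le r\,W(p+\eta,D')+W(p-r\eta,D_i)+(1+r)\,\varepsilon_i .
$$

Finally, insert $W(p-r\eta,D_i)\le W(p,D_i)-r(\sigma_{D_i}p,\eta)+\frac12\beta r^2\|\eta\|^2$ and divide by $r$. ∎

## 4. Proof of Theorem 1 and Proposition 2

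Throughout, $\tau\le1$ is small and $C$ depends only on the data. Since $f$ is continuous into $L^2$, the $f_i$ are bounded and $\bar f_\tau\to f$ in $L^2$ uniformly in $t$.

### Step 1. Discrete energy inequality and bounds

Let $H_i=\frac12\|v_i\|^2+W(\nabla u_i,D_i)$ and $M=\max_{i\ge0}H_i$. Apply Lemma 3 with

$$
D'=D_{i-1},\qquad \eta=\nabla(u_{i-1}-u_i),\qquad r=\tau^{3/2}.
$$

Since $\|\eta\|^2\le8M/\alpha$, we get

$$
W(\nabla u_i,D_i)-W(\nabla u_{i-1},D_{i-1})\le\big(\sigma_{D_i}\nabla u_i,\nabla(u_i-u_{i-1})\big)+CM\tau^{3/2}+2\tau^{-3/2}\varepsilon_i .
$$

By (3), tested with $u_i-u_{i-1}=\tau v_i$, the first term on the right equals

$$
\tau(f_i,v_i)-(v_i-v_{i-1},v_i)\ \le\ \tau(f_i,v_i)-\tfrac12\|v_i\|^2+\tfrac12\|v_{i-1}\|^2 .
$$

There are at most $(T+1)/\tau$ steps, and $\sum\varepsilon_i\le2\tau^2$. Summing gives, for every $j$,

$$
H_j\le H_0+\sum_{i=1}^j\tau(f_i,v_i)+C(1+M)\sqrt\tau. \tag{5}
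$$

In particular $M\le H_0+C\sqrt M+C(1+M)\sqrt\tau$. So $M\le C$ for small $\tau$, and

$$
\|v_i\|+\|\nabla u_i\|\le C,\qquad \|g_\tau(t)\|_{V'}\le C. \tag{6}
$$

### Step 2. The threshold

For $i\ge1$ let $B=\{x\notin D_i:|\nabla u_i|>\lambda\}$. Apply Lemma 3 with

$$
D'=D_i\cup B,\qquad \eta=\Big(\frac\beta\alpha-1\Big)\chi_B\nabla u_i,\qquad r=\tau .
$$

Here $\sigma_{D'}(\nabla u_i+\eta)=\sigma_{D_i}\nabla u_i$, so the first integral in (4) vanishes. Using (6) and $\varepsilon_i\le2\tau^2$, we obtain

$$
\int_{\Omega\setminus D_i}\big(|\nabla u_i|^2-\lambda^2\big)^+dx\le C\tau .
$$

By (1) this also holds for $i=0$.

For $t\in(t_{i-1},t_i]$, the function $u_\tau(t)$ is a convex combination of $u_{i-1}$ and $u_i$, and $D_\tau(t)=D_i\supseteq D_{i-1}$. Since $\xi\mapsto(|\xi|^2-\lambda^2)^+$ is convex, Proposition 2(1) follows. Chebyshev's inequality gives (e), for both $u_\tau$ and $\bar u_\tau$.

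### Step 3. Compactness

*Displacements.* By (6), the $u_\tau$ are bounded in $V$ and uniformly Lipschitz into $L^2$. By (3) and (6), the $v_\tau$ are bounded in $L^2$ and uniformly Lipschitz into $V'$. The embeddings $V\subset L^2\subset V'$ are compact. By Arzelà–Ascoli, along a subsequence, $u_\tau\to u$ in $C([0,T];L^2)$ and $v_\tau\to v$ in $C([0,T];V')$, with Lipschitz limits.

The piecewise constant interpolants differ from the affine ones by $O(\tau)$ in $L^2$ and $V'$ respectively. So by (6), for every $t$,

$$
u_\tau(t),\ \bar u_\tau(t)\rightharpoonup u(t)\ \text{ in }V,\qquad
v_\tau(t),\ \bar v_\tau(t)\rightharpoonup v(t)\ \text{ in }L^2. \tag{7}
$$

The limits $u$ and $v$ are bounded, hence weakly continuous, in $V$ and $L^2$ respectively. They satisfy $u(0)=u_0$, $v(0)=v_0$ and $\dot u=v$. Put $g=f-\dot v\in L^\infty(0,T;V')$. For all $a<b$, equation (3) gives

$$
\int_a^bg_\tau\,dt=\int_a^b\bar f_\tau\,dt-v_\tau(b)+v_\tau(a)\ \longrightarrow\ \int_a^bg\,dt\qquad\text{strongly in }V'. \tag{8}
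$$

*Coefficients.* By (G1) and a diagonal argument, we may assume that $\chi_{D_\tau(t)}\overset*\rightharpoonup\theta(t)$ and $\sigma_\tau(t)\overset G\to A(t)$ at every rational $t\in[0,T]$. By (G2), the bounded function

$$
\mu(t)=\int_\Omega\big(\theta(t)-\operatorname{tr}A(t)\big)\,dx
$$

is nondecreasing on the rationals. So $\mu(t^-)=\mu(t^+)$ for all but countably many $t\in(0,T)$. A second diagonal argument gives convergence at the exceptional times and at $T$.

At any other time $t\in(0,T)$, let $(\theta_*,A_*)$ be the limit along some further subsequence. For rationals $a<t<b$ we have $\theta(a)\le\theta_*\le\theta(b)$ and $A(b)\le A_*\le A(a)$. The norm of a nonnegative matrix is at most its trace, so

$$
\|\theta_*-\theta(a)\|_{L^1}+\|A(a)-A_*\|_{L^1}\le\mu(b)-\mu(a).
$$

Thus $(\theta_*,A_*)$ is the $L^1$ limit of $(\theta(a),A(a))$ as $a\uparrow t$, whatever the further subsequence. By compactness, the whole sequence converges at $t$.

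By (G2), $\theta$ and $A$ are monotone on all of $[0,T]$. In particular $A(t)\le A(0)=\sigma_{D_0}$. This proves (a), and all of (b) except the statement on $\dot u$.

### Step 4. The wave equation

Each $K_A$ is symmetric, and the Dirichlet principle says that

$$
\langle\ell,K_A\ell\rangle=\max_{z\in V}\big\{2\langle\ell,z\rangle-(A\nabla z,\nabla z)\big\}. \tag{9}
$$

So $0\le\langle\ell,K_A\ell\rangle\le\|\ell\|_{V'}^2/\alpha$, and the operators $K_\tau(t):=K_{\sigma_\tau(t)}$ and $K(t):=K_{A(t)}$ are nondecreasing in $t$ as quadratic forms. By (3), $\bar u_\tau(t)=K_\tau(t)g_\tau(t)$. We claim that $u(t)=K(t)g(t)$ for a.e. $t$.

Fix $\ell\in V'$ and $a<t<b$. The operator $Q=K_\tau(t)-K_\tau(a)$ is symmetric and nonnegative, so Cauchy–Schwarz and (6) give

$$
\big\langle\ell,\bar u_\tau(t)-K_\tau(a)g_\tau(t)\big\rangle^2
=\langle\ell,Qg_\tau(t)\rangle^2
\le\langle g_\tau(t),Qg_\tau(t)\rangle\,\langle\ell,Q\ell\rangle
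\le C\big\langle\ell,(K_\tau(b)-K_\tau(a))\ell\big\rangle .
$$

Take square roots, average over $t\in(a,b)$ and let $\tau\to0$. The term with $\bar u_\tau$ converges by (7) and dominated convergence. The term $\langle\int_a^bg_\tau\,dt,K_\tau(a)\ell\rangle$ converges because its first factor converges strongly, by (8), and its second weakly. With $m(t)=\langle\ell,K(t)\ell\rangle$, we obtain

$$
\Big|\frac1{b-a}\int_a^b\big\langle\ell,u(t)-K(a)g(t)\big\rangle\,dt\Big|\le C\sqrt{m(b)-m(a)} .
$$

Almost every $a$ is both a Lebesgue point of $g$ and a continuity point of the monotone function $m$. For such $a$, letting $b\downarrow a$ gives $\langle\ell,u(a)-K(a)g(a)\rangle=0$. Taking $\ell$ in a countable dense set proves the claim. Equivalently,

$$
g(t)=-\operatorname{div}\big(A(t)\nabla u(t)\big)\qquad\text{for a.e. }t .
$$

Now test (3) with any $\phi$ as in (c):

$$
-\int_0^T(v_\tau,\dot\phi)\,dt+\int_0^T\langle g_\tau,\phi\rangle\,dt=\int_0^T(\bar f_\tau,\phi)\,dt .
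$$

By (6) and (8), $g_\tau\rightharpoonup g$ in $L^2(0,T;V')$. The other two terms converge by dominated convergence. This proves (c).

### Step 5. The energy inequality and the initial time

Let $H(t)=E(t)+(f(t),u(t))$, so that $H(0)=H_0$. Fix $t\in(0,T]$, and put $\ell=-\operatorname{div}(A(t)\nabla u(t))$ and $z_\tau=K_\tau(t)\ell$. By G-convergence,

$$
z_\tau\rightharpoonup u(t)\ \text{ in }V,\qquad
\big(\sigma_\tau(t)\nabla z_\tau,\nabla z_\tau\big)=\langle\ell,z_\tau\rangle\to\langle\ell,u(t)\rangle=\big(A(t)\nabla u(t),\nabla u(t)\big). \tag{10}
$$

*Upper bound.* By (9), (7) and (10),

$$
\big(\sigma_\tau(t)\nabla\bar u_\tau(t),\nabla\bar u_\tau(t)\big)\ \ge\ 2\langle\ell,\bar u_\tau(t)\rangle-\langle\ell,z_\tau\rangle\ \to\ \big(A(t)\nabla u(t),\nabla u(t)\big).
$$

Also $\liminf\|\bar v_\tau(t)\|\ge\|v(t)\|$ and $|D_\tau(t)|\to\int_\Omega\theta(t)$. Take $j=\lceil t/\tau\rceil$ in (5). The sum there equals $\int_0^t(\bar f_\tau,\bar v_\tau)\,ds+O(\tau)$, so in the limit

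$$
H(t)\le H(0)+\int_0^t(f,\dot u)\,ds. \tag{11}
$$

Integrating by parts gives $E(t)\le E(0)-\int_0^t(\dot f,u)\,ds$. For (d) it remains to show that $E(0^+)=E(0)$.

*Lower bound.* Use (4) with $(p,D)=(\nabla u_0,D_0)$ and $(p',D')=(\nabla z_\tau,D_\tau(t))$, and drop its first integral, which is nonnegative. Let $\tau\to0$ using (10), and add the kinetic energies. This gives

$$
H(t)-H(0)\ \ge\ \tfrac12\|v(t)-v_0\|^2+k\int_{\Omega\setminus D_0}\theta(t)\Big(1-\frac{|\nabla u_0|^2}{\lambda^2}\Big)dx+R(t), \tag{12}
$$

where

$$
R(t)=(v_0,v(t)-v_0)+\big(\sigma_{D_0}\nabla u_0,\nabla u(t)-\nabla u_0\big).
$$

By weak continuity, $R(t)\to0$ as $t\downarrow0$. The other two terms on the right of (12) are nonnegative, by (1). The left side is at most $Ct$, by (11). Hence every term in (12) tends to $0$.

So $\dot u(t)\to v_0$ strongly in $L^2$, and $E(0^+)=E(0)$. This completes (b) and (d), and **Theorem 1 is proved.**

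Finally, by (1) the weight $1-|\nabla u_0|^2/\lambda^2$ is strictly positive on $\Omega\setminus D_0$. Since the integral in (12) tends to $0$, the monotone limit $\theta(0^+)$ vanishes there. On $D_0$ we have $\theta(t)=1$, so $\theta(0^+)=\chi_{D_0}$. By (G3) and Step 3,

$$
\Big(\frac{\theta(t)}\alpha+\frac{1-\theta(t)}\beta\Big)^{-1}I\le A(t)\le\sigma_{D_0}I ,
$$

and therefore $A(0^+)=\sigma_{D_0}$. This proves Proposition 2(2). ∎

**Remark.** Lemma 4.1 in the arXiv version of [9] also asserts that $u\in H^2(0,T;L^2)$, and uses this to obtain the initial velocity. That assertion is not part of the main theorem, and it fails for general data. For example, if $D_0=\Omega$, $f=0$ and $v_0=0$, then $\ddot u=\alpha\Delta u$. Expanding in eigenfunctions shows that $\ddot u\in L^2(0,T;L^2)$ only if $\Delta u_0\in L^2$. The proof above needs only $\ddot u\in L^\infty(0,T;V')$.
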